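\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{defi}[theo]{Definition}

\begin{document}

\title{Feedback Vertex Sets and Cycle Packings in Planar Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Jones' conjecture asserts that a planar graph without $k+1$ disjoint cycles can be made a forest by deleting at most $2k$ vertices; the best bound so far was $3k$. We combine discharging with a random exchange argument to show that $(3-10^{-9})k$ vertices suffice. We also disprove a conjectured strengthening for face packings.
\end{abstract}

\section{Introduction}

Graphs are simple unless stated otherwise, and ``disjoint'' means vertex-disjoint. An induced forest misses a vertex of every cycle, so disjoint cycles limit its size. One may ask how far they are from being the only obstruction. For a graph $G$, let $\tau(G)$ be the least number of vertices whose deletion leaves a forest, and let $\nu(G)$ be the largest number of disjoint cycles. Erd\H{o}s and P\'osa \cite{EP} proved that $\tau=O(\nu\log\nu)$. For planar graphs, Kloks, Lee and Liu \cite{KLL} proposed the following in 2002. It is known as Jones' conjecture.

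\begin{conj}\label{jones}
If $G$ is a planar graph, then $\tau(G)\le 2\nu(G)$.
\end{conj}

Wheels attain equality. The bound $\tau\le 5\nu$ was proved in \cite{KLL}. It was improved to $\tau\le 3\nu$ independently by Chappell, Gimbel and Hartman \cite{CGH}, by Chen, Fu and Shih \cite{CFS}, and by Ma, Yu and Zang \cite{MYZ}. Conjecture~\ref{jones} holds for subcubic graphs \cite{Bonamy} and for Halin graphs \cite{BG}. Bonamy \textit{et al.}\ \cite{Bonamy} pointed out that it was open whether the factor $3$ can be lowered to $3-\varepsilon$ for any $\varepsilon>0$. We show that it can.

\begin{theo}\label{main}
Let $G$ be a planar graph. Then $\tau(G)\le(3-10^{-9})\nu(G)$.
\end{theo}

The constant is not optimized, and Conjecture~\ref{jones} itself remains open. Bonamy \textit{et al.}\ \cite[Conjecture 2]{Bonamy} also conjectured that $\tau(G)\le 2\,\mathrm{fp}(G)$, where $\mathrm{fp}(G)$ is the largest number of disjoint facial cycles in an embedding of $G$. This is false, even with any constant less than $3$ in place of $2$.

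\begin{prop}
For each $k\ge2$ there is a planar graph $G$ with $\tau(G)\ge 3k-1$ and $\mathrm{fp}(G)\le k$.
\end{prop}

\begin{proof}
Take the Cartesian product of a triangle and a path, with layers $T_1,\dots,T_{2k-1}$. For each edge $uv$ of each odd layer, add a new vertex adjacent to $u$ and $v$. An odd layer with its three new vertices needs two deletions and an even layer needs one, so $\tau\ge3k-1$. The product is $3$-connected, and every face of its unique embedding contains two vertices of some odd layer. This remains true however the new vertices are inserted. Two faces containing two vertices each of the same triangle intersect, so $\mathrm{fp}\le k$.
\end{proof}

The proof of Theorem~\ref{main} has two steps. In the first, we allow edges to be deleted at half the price of vertices. Let $\beta(G)$ be the dimension of the cycle space of $G$, that is, the least number of edges whose deletion leaves a forest.

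\begin{theo}\label{mixed}
Every planar graph $G$ has a set $S\subseteq V(G)$ with $2|S|+\beta(G-S)\le5\nu(G)$.
\end{theo}

For this we follow the scheme used by Wang, Xie and Yu \cite{WXY} for induced forests in bipartite planar graphs. In a minimum counterexample, discharging forces a small configuration in which deleting a few vertices lets the others join the forest.

Theorem~\ref{mixed} implies Theorem~\ref{main} unless $G-S$ has nearly $\nu(G)$ disjoint cycles and $|S|$ is nearly $2\nu(G)$. In the second step we scan $G-S$ from the leaves up, as in the classical greedy method for packing subtrees of a tree. Each cycle turns out to account for only about one vertex of $S$. A positive fraction of the other vertices of $S$ can then be returned to the forest.

We write $d(v)$ for the degree of $v$. A \emph{$k$-vertex} has degree $k$ and a \emph{$k$-face} has length $k$. Incidences between vertices and faces are counted with multiplicity.

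Section 2 contains two general bounds. In Section 3 we exclude some configurations from a minimum counterexample to Theorem~\ref{mixed}, and in Section 4 we give the discharging rules. Section 5 describes how $S$ attaches to the cycles of $G-S$. Theorem~\ref{main} is proved in Section 6.

\section{Two useful bounds}

The first lemma trades two edges for one vertex. This idea is familiar from the theory of maximum genus \cite{Xuong}; see \cite{CLW} for a recent use with feedback vertex sets.

\begin{lem}\label{cactus}
Every graph $G$ has a set $S\subseteq V(G)$ such that the cycles of $G-S$ are pairwise disjoint and their number $h$ satisfies $2|S|+h\le\beta(G)$.
\end{lem}

\begin{proof}
If two distinct cycles meet, they use different pairs of edges at some common vertex $v$. The restriction of the cycle space to the edges at $v$ then has dimension at least $2$, so $\beta(G-v)\le\beta(G)-2$. Delete $v$ and repeat. When the cycles are pairwise disjoint, their number equals $\beta$.
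\end{proof}

\begin{lem}\label{twice}
Let $G$ be a planar graph and $R\subseteq V(G)$. If every cycle of $G$ contains at least two vertices of $R$, then $\tau(G)\le 23|R|/24$.
\end{lem}

\begin{proof}
By subdividing edges we may assume that $R$ is independent. The components of $G-R$ are trees, and a vertex of $R$ has at most one edge to each of them. We claim that if $R\ne\emptyset$, then there are $x\in R$ and $W\subseteq R-\{x\}$ with $|W|\le5$ such that at most two edges at $x$ lie on cycles of $G-W$.

Form a plane multigraph $M$ on $R$ as follows. Replace each tree that has $m\ge2$ neighbors by a cycle of length $m$ through these neighbors, bounding a face. Then, while some face is bounded by just two parallel edges, delete one of them. The trees with $m\ge3$ correspond to distinct faces of $M$, and those with $m=2$ correspond to adjacent pairs.

If $M$ has a vertex $x$ of degree at most $2$, let $W$ be its set of neighbors in $M$. Otherwise all faces have length at least $3$, and we use Lebesgue's count \cite{Leb}. By Euler's formula, some vertex $x$, with incident face lengths $\ell_1\le\dots\le\ell_d$, satisfies $\sum_i(1/2-1/\ell_i)<1$. Hence $d=3$ and $\ell_1\le5$; or $d=4$, $\ell_1=3$ and $\ell_2\le4$; or $d=5$ and $\ell_3=3$. Let $W$ consist of the neighbors of $x$ in $M$ and all vertices other than $x$ on the $d-2$ shortest of these faces. Then $|W|\le d+\sum_{i\le d-2}(\ell_i-3)\le5$. In either case, all but at most two of the trees adjacent to $x$ have no other neighbor in $R-W$. This proves the claim.

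Delete $W\cup\{x\}$ and repeat until $R$ is exhausted. The set $A$ of chosen vertices $x$ has $|A|\ge|R|/6$. Restoring them in reverse order shows that $G'=G-(R-A)$ has $\beta(G')\le|A|$. Apply Lemma~\ref{cactus} to $G'$. Every cycle of $G'$ contains two vertices of $A$, so $h\le|A|/2$ and $\tau(G')\le|S|+h\le3|A|/4$. Thus $\tau(G)\le|R|-|A|/4\le23|R|/24$.
\end{proof}

\section{Forbidden configurations in a minimum counterexample}

In this section and the next we allow loops and parallel edges. Let $\sigma(G)$ be the minimum of $2|S|+\beta(G-S)$ over all $S\subseteq V(G)$. The \emph{cost} of a deletion is the amount by which it lowers $\sigma$. Any vertex costs at most $2$. A vertex of current degree $2$ costs at most $1$. A bridge, or a vertex of current degree at most $1$, costs nothing.

Let $G$ be a plane graph with $\sigma(G)>5\nu(G)$ and $|V(G)|+|E(G)|$ minimum. By minimality,
\begin{equation}\label{star}
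\text{deleting the vertices of $j\ge1$ disjoint cycles of $G$ costs more than $5j$.}
\end{equation}
So $G$ is simple. It is also connected and bridgeless. Suppressing a $2$-vertex preserves $\nu$ and does not lower $\sigma$, so $G$ has minimum degree at least $3$.

\begin{defi}
A cycle is \emph{sharp at $v$} if it is a triangle $vabv$, or a $4$-cycle $vawbv$ in which $w$ is a $3$-vertex. We write $va[w]bv$ for both cases. A face is \emph{sharp at $v$} if it is bounded by such a cycle, and \emph{light} if it is sharp at some vertex.
\end{defi}

Note that $w$ costs nothing once $a$ and $b$ have been deleted.

\begin{lem}\label{basic}
\begin{itemize}
\item[(a)] If a cycle is sharp at $v$, then $d(v)\ge5$.
\item[(b)] No $4$-cycle contains two $3$-vertices.
\item[(c)] A $5$-cycle contains at most three $3$-vertices, and if it contains three, they are consecutive.
\item[(d)] If a cycle is sharp at a $5$-vertex $v$, then the other three edges at $v$ lie on the same side of it.
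\end{itemize}
\end{lem}

\begin{proof}
In each case a violating cycle costs at most $5$, contrary to \eqref{star}. For (a), delete $a,b,[w],v$ in this order. For (b), delete the other two vertices first; the two $3$-vertices then cost at most $1$ together. If (c) fails, the cycle has three $3$-vertices that are not consecutive. After the other two vertices are deleted, these three cost at most $1$ together. If (d) fails, one edge at $v$ is alone on its side. It is a bridge after $a,b,[w]$ are deleted, so $v$ then costs at most $1$.
\end{proof}

In particular, all vertices of a triangle have degree at least $5$. A light $4$-face has exactly one $3$-vertex and is sharp at exactly one vertex.

\begin{lem}\label{tri}
Let $v$ be a $5$-vertex on a facial triangle $vcdv$. Suppose some face sharp at $v$ contains neither $c$ nor $d$. Then the other face incident with $cd$ is not light.
\end{lem}

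\begin{proof}
Let $Q=va[w']bv$ bound the given face, and suppose the other face at $cd$ is light. By symmetry it is bounded by $Q'=cd[w]mc$, where $w$, if present, is a $3$-vertex. If $Q$ and $Q'$ are disjoint, delete $a,b,c,d,m$. Then $w,w',v$ cost nothing, so the total cost is at most $10$, contrary to \eqref{star}.

So $Q$ meets $Q'$. We have $m\ne v$ since $d(c)>2$. By Lemma~\ref{basic}(a,b), none of $a,b,m$ is a $3$-vertex. Hence $m\in\{a,b\}$ or $w=w'$. In the latter case $a,b,d,m$ are neighbors of a $3$-vertex, so again $m\in\{a,b\}$. Now both $vcmv$ and $vd[w]mv$ are sharp at $v$. A fourth edge at $v$ lies between $vc$ and $vm$ or between $vm$ and $vd$. Accordingly, the first or the second cycle violates Lemma~\ref{basic}(d).
\end{proof}

\begin{lem}\label{quad}
Let $v$ be a $5$-vertex, and let $vd[w']av$ and $vdwcv$ bound distinct faces sharp at $v$, with $d(c)=4$. Then the other face incident with $cw$ is neither a $4$-face nor a $5$-face with three $3$-vertices.
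\end{lem}

\begin{proof}
Otherwise, by Lemma~\ref{basic}(c), that face is bounded by $Q'=cwzyc$, or by $Q'=cwzy'yc$ with $z,y'$ of degree $3$. We check that $Q'$ is disjoint from $Q=vd[w']av$, using Lemma~\ref{basic} throughout.

Clearly $c\notin Q$. Also $w\notin Q$, as $w=w'$ would give $d(d)=2$. The vertex $z$ is the third neighbor of $w$, so $z\neq d$. Since $w$ lies on no triangle, $z\notin\{v,w'\}$. If $z=a$, then $vawcv$ violates Lemma~\ref{basic}(d). Next, $y\ne v$ since $d(c)>2$, and $y\notin\{a,d\}$ since $c$ lies on no triangle. If $y=w'$, then $cwdw'c$ has two $3$-vertices. Finally, the $3$-vertex $y'$ could only be $w'$, and then $dwzw'd$ has two $3$-vertices.

If $Q'$ is a $4$-cycle, delete $a,d,v,z,y$. Then $w',w,c$ cost nothing. If $Q'$ is a $5$-cycle, delete $a,d,c,y$. Then $w',w,v,z,y'$ cost at most $0,0,1,1,0$. In both cases the total is at most $10$, contrary to \eqref{star}.
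\end{proof}

\section{Proof of Theorem \ref{mixed}}

Let $G$ be as in Section 3. Give each vertex $v$ the charge $3d(v)-12$, and each face of length $\ell$ the charge $3\ell-12$. By Euler's formula the total is $-24$. Let $p(v)$ be the number of faces sharp at $v$. Call a $5$-vertex $v$ \emph{bad} if $p(v)\ge4$. The rules are as follows.

\begin{itemize}
\item[(i)] Each face sends $1$ to each incident $3$-vertex.
\item[(ii)] Each vertex sends $1$ to each face that is sharp at it.
\item[(iii)] Let $v$ be bad, and let $f_1,f_2,f_3$ be consecutive faces around $v$, in either direction, all sharp at $v$. Let $vc$ be the edge between $f_2$ and $f_3$. Let $f$ be the face across the other edge of $f_2$ at $c$. Then $v$ receives $1/4$, from $c$ if $d(c)\ge5$ and from $f$ if $d(c)=4$.
\end{itemize}

We call an application of (iii) a \emph{payment}. By Lemma~\ref{basic}(a,b), $c$ is never a $3$-vertex. Moreover, \emph{$f$ is not sharp at $c$}. Indeed, if $f_2$ is a triangle, then $f$ is not light, by Lemma~\ref{tri} at $v$. If $f_2$ is a $4$-face, then $c$ has a neighbor of degree $3$ on $f$. Each incidence of a vertex $c$ with a face $f$ is involved in at most two payments, one for each of its two edges.

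We show that all final charges are nonnegative. Triangles, $3$-vertices and $4$-vertices end with $0$. So do $4$-faces, which make no payments by Lemma~\ref{quad}. A $5$-face with three $3$-vertices also makes no payments and ends with $0$. A $5$-face with $j\le2$ vertices of degree $3$ makes at most $2j$ payments, one for each edge at such a vertex. It ends with at least $3-j-j/2\ge0$. A face of length $\ell\ge6$, or a vertex of degree $\ell\ge6$, sends at most $1$ per incidence and ends with at least $2\ell-12\ge0$.

Now let $c$ be a $5$-vertex that makes a payment, with notation as in (iii).

\medskip
\noindent\textit{Case 1: $f_2$ is a triangle.} The light face $f_1$ lies across the edge of $f_2$ opposite $c$. By Lemma~\ref{tri} at $c$, and since $f$ is not sharp at $c$, only $f_2$ and $f_3$ can be sharp at $c$.

\medskip
\noindent\textit{Case 2: $f_2$ is a $4$-face.} Neither $f$ nor $f_2$ is sharp at $c$. If $f_3$ is sharp at $c$, then it is a triangle, and the next face around $c$ is not light, by Lemma~\ref{tri} at $v$.

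\medskip
So $p(c)\le2$ in both cases. If $p(c)\le1$, then $c$ ends with at least $3-p(c)-(5-p(c))/2\ge0$. Suppose $p(c)=2$. Each face at $c$ is the face $f_2$ of at most one payment by $c$. For a $4$-face this holds because it determines $v$. For a triangle it holds because $f_3$ must be the other face sharp at $c$. If Case 1 occurs, its face $f$ is not light and is never $f_2$. If Case 1 does not occur, the two faces sharp at $c$ are never $f_2$. Thus $c$ makes at most four payments and ends with at least $0$.

A $5$-vertex that is not bad and makes no payment ends with at least $0$. A bad vertex $v$ makes no payment, as we have just seen. It receives four payments if $p(v)=4$ and ten if $p(v)=5$, so it ends with at least $0$. The total charge is therefore nonnegative, a contradiction. \qed

\section{Structure around the cycles of $G-S$}

In this section, $G$ is any plane graph and $S\subseteq V(G)$ is such that the cycles of $H=G-S$ are pairwise disjoint. Let $h$ be their number, and put $s=|S|$ and $\delta=\nu(G)-h$. The faces of the union of these cycles are called \emph{regions}.

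A \emph{node} is a cycle of $H$, or a vertex of $H$ on no cycle. In each component $K$ of $H$, choose a root vertex on the outer face of $K$. The nodes of $K$ then form a rooted tree. The \emph{top} $t_N$ of a node $N$ is its vertex nearest the root. Unless $N$ contains the root, a \emph{parent edge} joins $t_N$ to the parent of $N$. Let $K_N$ be the subgraph of $K$ induced by $N$ and its descendants.

A vertex of $S$ is \emph{exposed at $N$} if it has a neighbor in $K-K_N$. For a cycle $D$, the graph $K-K_D$ is empty, or is connected and lies outside $D$. So vertices exposed at $D$ lie outside $D$, and the nodes of $K$ inside $D$ are descendants of $D$. Hence we can order the nodes so that each node follows its descendants and each cycle follows all nodes drawn inside it.

\begin{defi}
Let $A$ be a multiset of vertices of a cycle $D$. An \emph{arc} of $A$ is a subpath of $D$ joining two members of $A$; a repeated vertex is an arc by itself. A \emph{center} of $A$ is a vertex equal to all but at most one of the members. We call $A$ \emph{thin} if it has a center, and \emph{thick} otherwise. A \emph{triple} is a multiset consisting of three distinct vertices.
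\end{defi}

\begin{lem}\label{thick}
Two thick multisets $A,B$ have disjoint arcs, unless they are the same triple.
\end{lem}

\begin{proof}
If one of them repeats a vertex $z$, the other has an arc in $D-z$. So assume both are sets, of size at least $3$. If $A=B$ and $|A|\ge4$, the claim is clear. Otherwise, by symmetry, there is $a\in A-B$. The two arcs from $a$ to the next members of $A$ on either side share only $a$. One of them therefore misses at least two members of $B$, and its complement contains an arc of $B$.
\end{proof}

We process the nodes in the chosen order. We maintain a set $Z\subseteq V(H)$, initially empty, and a multigraph $G^*$, initially $G$ without the edges inside $S$. The edges of $G^*$ at $x\in S$ are the \emph{legs} of $x$, and their other ends are its \emph{feet}.

While processing $N$, we may add vertices of $N$ to $Z$, and we may \emph{use} some vertices of $S$, which deletes them from $G^*$. We may also \emph{pass} some legs with feet in $N$, at most one for each unused vertex. The other legs with feet in $N$ are deleted. Then $N$ and its parent edge are contracted onto the other end of that edge; if $N$ has no parent, it is deleted. Each node is assigned a \emph{gain}. There are three cases.

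\medskip
\noindent\textit{Case 1: $N$ is a vertex $z$.} If some $x$ has two legs at $z$, use one such $x$, add $z$ to $Z$ and pass nothing; the gain is $1$. Otherwise pass all legs at $z$; the gain is $0$.

\medskip
If $N$ is a cycle $D$, write $t=t_D$. For each unused $x$, let $A(x)$ be the multiset of its feet on $D$.

\medskip
\noindent\textit{Case 2: $A(x)$ and $A(x')$ have disjoint arcs for some $x\ne x'$.} We call $D$ \emph{rich}. Use $x$ and $x'$, and add $t$ to $Z$. Orient the path $D-t$. While some unused $y$ has an arc of $A(y)$ in $D-Z$, choose such a vertex and arc with the last vertex of the arc as early as possible; add this last vertex to $Z$ and use $y$. The chosen arcs are pairwise disjoint. If there are $q$ of them, the gain is $\max\{q,2\}$. Pass nothing.

\medskip
\noindent\textit{Case 3: there are no such $x,x'$.} We call $D$ \emph{plain}; the gain is $1$. Let $A^+(x)$ be $A(x)$ with one more copy of $t$ if $x$ is exposed at $D$, and let $A^+(x)=A(x)$ otherwise. We need a lemma before completing this case.

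\begin{lem}\label{plain}
Let $D$ be plain. The following hold for the unused vertices.
\begin{itemize}
\item[(a)] For each triple $B$ and each side of $D$, at most one vertex $x$ on that side has $B\in\{A(x),A^+(x)\}$.
\item[(b)] At most two exposed vertices $x$ have $A^+(x)$ thick.
\item[(c)] There is a set $L_D\subseteq V(D)$ with $t\in L_D$ and $|L_D|\le5$ such that every thin $A(x)$ has a center $c(x)\in L_D$. Moreover, $c(x)$ is a center of $A^+(x)$ whenever $A^+(x)$ is thin.
\end{itemize}
\end{lem}

\begin{proof}
The legs at $D$ arise from contractions within $K_D$. Contract $K-K_D$, if it is nonempty, to a vertex $w$. We obtain a plane minor of $G$ that contains $D$ and the legs at $D$, and in which $w$ is adjacent to $t$ and to all exposed vertices.

For (a), contract $wt$ as well. Two vertices on the same side of $D$ cannot both be adjacent to the same three vertices of $D$.

For (b), suppose $y_1,y_2,y_3$ are such vertices, in this order around $w$ starting from $wt$. Cut the outside of $D$ along $wt$, which turns $D$ into a path from $t$ to $t$. Along this path, the feet of $y_1$ weakly precede those of $y_2$, which weakly precede those of $y_3$. Each $y_i$ has at least two feet in $D-t$, and hence an arc there. The arcs of $y_1$ and $y_3$ meet, so all feet of $y_2$ coincide. Then $A^+(y_2)$ is thin, a contradiction.

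For (c), let $A(x)$ be thin. If at most one member differs from $t$, put $c(x)=t$. Otherwise $A(x)$ has a pair of members in $D-t$ that are both centers: two copies of a repeated vertex, or its only two members. They are also centers of $A^+(x)$ if that is thin. The pairs of two vertices on the same side of $D$ do not cross. So they share a vertex, since otherwise they would give disjoint arcs. Let $L_D$ consist of $t$ and one such pair from each side that has one.
\end{proof}

We now complete Case 3. Let $T$ be the set of unused $x$ with $A^+(x)$ thick. If $T\neq\emptyset$, we use exactly one vertex $x_D\in T$, chosen as follows.
\begin{itemize}
\item If some $A(x)$ is thick, let $x_D$ be such a vertex, inside $D$ if possible.
\item Otherwise all members of $T$ are exposed, so $|T|\le2$. If $|T|=1$, there is no choice. If $T=\{x,y\}$, then $A^+(x)$ and $A^+(y)$ have disjoint arcs, by Lemmas~\ref{thick} and~\ref{plain}(a). Let $x_D$ be a vertex whose arc avoids $t$. This arc is an arc of $A(x_D)$.
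\end{itemize}

Call $y\in T-\{x_D\}$ a \emph{twin} of $x_D$ if $A(x_D)$ is a triple equal to $A(y)$ or $A^+(y)$. By Lemma~\ref{plain}(a), there is at most one twin, and $D$ separates it from $x_D$. In that case $x_D$ is inside $D$: either the twin is exposed, or it was also a candidate for $x_D$. If $x_D$ has a twin, we call $x_D$ a \emph{swap vertex}. We then fix two vertices of $A(x_D)$, called the \emph{swap} at $D$, and say that $x_D$ and its twin \emph{prefer} the swap at $D$. By Lemma~\ref{thick}, every other unused $y$ has $A(y)$ thin. If $A(y)\ne\emptyset$, we say that $y$ \emph{prefers} $\{c(y)\}$ at $D$.

Let $y\in T-\{x_D\}$. If $A^+(y)$ and $A(x_D)$ are the same triple, pass no leg of $y$. Otherwise they have disjoint arcs, by Lemma~\ref{thick} or by the choice of $x_D$. As $D$ is plain, $y$ is exposed and its arc joins $t$ to a foot of $y$. Pass the leg with that foot. No other legs are passed, so at most two are passed at $D$. This completes the procedure.

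\begin{lem}\label{count}
Let $r$ be the number of rich cycles. Then $r\le\delta$ and $|Z|\le r+2\delta$, and at most $h+3\delta$ vertices are used.
\end{lem}

\begin{proof}
Consider the largest number of disjoint cycles of $G^*$ that have at most one vertex in $S$ each. We claim that processing $N$ lowers this number by at least the gain of $N$.

Take such a family after $N$ is processed. The legs passed at $N$ now have a common foot and belong to distinct vertices, so the family contains at most one of them. In Case 1, the family lifts to the previous graph, and if the gain is $1$ we add the cycle formed by the two legs. In Case 2, we add the cycles given by the two initial arcs or by the $q$ chosen arcs. In Case 3, if the family contains no leg passed at $D$, we add $D$. If it contains the passed leg of $y$, we route that cycle along the arc of $y$ and the parent edge. We then add the cycle through $x_D$ and the disjoint arc of $A(x_D)$. This proves the claim.

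So the gains sum to at most $\nu(G)$. Let $\delta_N$ be the gain of $N$, reduced by $1$ if $N$ is a cycle. Then $\sum_N\delta_N\le\delta$. A vertex node adds $\delta_N$ vertices to $Z$ and uses $\delta_N$ vertices. A rich cycle has $\delta_N\ge1$ and $q\le\delta_N+1$. It adds $q+1\le1+2\delta_N$ vertices to $Z$ and uses $q+2\le1+3\delta_N$ vertices. A plain cycle adds none and uses at most one. Summing gives the lemma.
\end{proof}

\begin{lem}\label{prefs}
There are at most $2s+4h$ pairs $(x,D)$ such that $x$ has a preference at $D$. For each of them, $D$ lies on the boundary of the region containing $x$.
\end{lem}

\begin{proof}
In such a pair, $x$ has a leg at $D$ when $D$ is processed. Let $P_D$ consist of $D$ and the vertex nodes whose nearest ancestor cycle is $D$. The leg either was passed at a cycle whose nearest ancestor cycle is $D$, or comes from an edge of $G$ between $x$ and $P_D$. The first kind accounts for at most $2h$ pairs. The sets $P_D$ are connected and disjoint. So the pairs of the second kind are the edges of a simple bipartite planar graph on $s+h$ vertices, and there are at most $2(s+h)$ of them.

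Suppose a cycle $D'$ of $H$ separates $x$ from $D$. Then $D'$ is a descendant of $D$ at which the leg was passed. So $x$ is exposed at $D'$, and both $x$ and $D$ lie outside $D'$, a contradiction.
\end{proof}

For $Y\subseteq V(H)$, let $H_Y$ be obtained from $H-Y$ by making $V(D)-Y$ a clique for every plain cycle $D$.

\begin{lem}\label{free}
Let $x\in S$ be a swap vertex or a vertex that is never used. If $Y$ contains $Z$ and every set preferred by $x$, then no two neighbors of $x$ lie in the same component of $H_Y$.
\end{lem}

\begin{proof}
Suppose $x$ is still unused after a node $N$ is processed, or is the swap vertex of $N$. Then:
\begin{itemize}
\item[(1)] no two legs of $x$ at $N$ have their feet in the same component of $H_Y[V(N)-Y]$;
\item[(2)] if $x$ is exposed at $N$ and has a foot in $V(N)-Y$, and $t_N\notin Y$, then a leg of $x$ is passed at $N$.
\end{itemize}
This is immediate in Cases 1 and 2. In Case 3, the preferred set contains all but at most one member of $A(x)$, which gives (1). If no leg of $x$ is passed, it contains all but at most one member of $A^+(x)$, which gives (2).

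Suppose a path in $H_Y$ joins two neighbors of $x$, and let $N$ be the highest node it meets. If $x$ is the swap vertex of $D$, then all its neighbors lie on or inside $D$, so $N$ is $D$ or is processed before $D$. Thus (1) and (2) apply at every node on the path.

Follow the path from either end up to $N$. At each node below $N$, the other end of the path shows that $x$ is exposed, and the path leaves through the top. By (2) and induction, $x$ has a leg at the vertex where the path enters each successive node. The two ends thus give two distinct legs at $N$ that contradict (1).
\end{proof}

\section{Proof of Theorem \ref{main}}

Let $\varepsilon=10^{-9}$, and suppose that $G$ is a plane graph with $\tau(G)>(3-\varepsilon)\nu$, where $\nu=\nu(G)$. By Theorem~\ref{mixed} and Lemma~\ref{cactus}, there is a set $S$ as in Section 5 with $2s+h\le5\nu$. We keep the notation of that section. Deleting $S$ and one vertex of each cycle of $H$ leaves a forest, so
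\begin{equation}\label{near}
(3-\varepsilon)\nu<\tau(G)\le s+h\le3\nu-\delta/2 .
\end{equation}
In particular, $\delta<2\varepsilon\nu$.

\medskip
For a vertex $x\in S$ that is never used, define its \emph{family} to be the smallest set that contains $x$ and contains a swap vertex whenever it contains its twin. Twins are unique, so the families are disjoint. By Lemma~\ref{prefs}, a swap vertex $x_D$ lies in the region immediately inside $D$, and its twin lies in the region immediately outside $D$. So each region contains at most one swap vertex. The members of the family of $x$ lie in distinct regions, of which the region of $x$ is the outermost. If two members have preferences at the same cycle $D$, they are therefore $x_D$ and its twin, and their preferences agree.

Call a never-used vertex a \emph{candidate} if no swap vertex in its family lies in a region with a rich cycle on its boundary. The outer boundary of the region of a swap vertex is plain, so each rich cycle excludes at most one family. By Lemma~\ref{count} and \eqref{near}, the number $m$ of candidates satisfies
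\[
m\ge s-h-4\delta>(1-\varepsilon)\nu-2\delta>(1-5\varepsilon)\nu .
\]
Suppose the region of a candidate $x$ has a plain cycle $D$ as its outer boundary. If $x$ has no preference at $D$, let it prefer $\{t_D\}$. In any case $x$ does not prefer the swap at $D$, as twins lie outside $D$. The preferences within each family still agree. By Lemma~\ref{prefs}, the total number of preferences is now at most $2s+4h+m\le8\nu+m$.

The \emph{options} at a plain cycle $D$ are the sets $\{z\}$ with $z\in L_D$, together with the swap at $D$ if there is one. There are at most six. Choose an option at each plain cycle, uniformly and independently. Let $R$ be the set of candidates for which every preference of every member of the family is chosen. A candidate whose family has $j$ preferences lies in $R$ with probability at least $6^{-j}$. By convexity, and since $6^9<1.01\cdot10^7$,
\[
\mathbb E|R|\ge m\cdot6^{-1-8\nu/m}>96\varepsilon\nu .
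\]
Fix a choice with $|R|>96\varepsilon\nu$, and let $W$ be the set of swap vertices in the families of the vertices of $R$.

Form $Y\subseteq V(H)$ by adding to $Z$ the option chosen at each plain cycle $D$, with one exception: if the swap was chosen and $x_D\notin W$, add only one of its two vertices. Then $H-Y$ is a forest, and Lemma~\ref{count} gives $|Y|\le h+2\delta+|W|$. Moreover, Lemma~\ref{free} applies to every vertex of $R\cup W$. Let
\[
G'=G[(V(H)-Y)\cup R\cup W].
\]

We claim that every cycle $C$ of $G'$ contains at least two vertices of $R$. Suppose first that $C$ contains some $x_D\in W$, and let $\rho$ be the region of $x_D$. The swap was chosen at $D$, so $\rho$ contains no vertex of $R$. It contains no other vertex of $W$ either. Thus the ends of the path $C-x_D$, and all its other vertices in the closure of $\rho$, belong to $H-Y$. Whenever this path leaves the closure of $\rho$, it returns through the same boundary cycle. That cycle is plain, so the excursion can be replaced by an edge of $H_Y$. Hence two neighbors of $x_D$ lie in one component of $H_Y$, contrary to Lemma~\ref{free}.

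So $C$ avoids $W$. It meets $R$ because $H-Y$ is a forest, and by Lemma~\ref{free} it does so at least twice. This proves the claim.

By Lemma~\ref{twice}, $\tau(G')\le23|R|/24$. Therefore, by \eqref{near},
\[
\tau(G)\le(s-|R|-|W|)+|Y|+\tau(G')\le s+h+2\delta-\frac{|R|}{24}\le3\nu+\frac{3\delta}{2}-\frac{|R|}{24}<(3-\varepsilon)\nu .
\]
This contradiction proves Theorem~\ref{main}. \qed

\end{document}
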